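\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\pl}{\partial}
\newcommand{\til}{\widetilde}
\newcommand{\cjg}{\langle}
\newcommand{\cjd}{\rangle}
\newcommand{\demi}{\frac{1}{2}}
\newcommand{\quart}{\frac{1}{4}}
\newcommand{\ndemi}{\frac{n}{2}}
\def\qed{\hfill$\square$}

\begin{document}

\title[A short proof of the absence of resonances]
{A short proof of the absence of resonances near the critical line
on asymptotically hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J50, Secondary 35P25}

\begin{abstract}
\noindent Guillarmou proved that, at high frequency, the weighted resolvent of an
asymptotically hyperbolic manifold continues analytically to an exponentially
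thin region beyond the critical line. We give a self-contained proof by
integration by parts and one Neumann series. It uses no parametrix, no model
operator and no limiting absorption principle. The Cardoso-Vodev bound, which
the original proof quotes, is derived along the way.
\end{abstract}

\maketitle

\section{Introduction}

This note contains an elementary proof of Guillarmou's theorem \cite{Gu} on the
resonance-free region of an asymptotically hyperbolic manifold.

Let $X$ be the interior of a smooth compact connected manifold $\bar{X}$ of
dimension $n+1\geq 2$ with non-empty boundary, and let $x$ be a boundary defining
function. A metric $g$ on $X$ is called asymptotically hyperbolic when $x^2g$ is
a smooth metric on $\bar{X}$ for which $dx$ has length one along $\pl\bar{X}$.
Such a metric is complete, and for a suitable choice of $x$ it takes the normal form
\begin{equation}\label{normal}
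g=\frac{dx^2+h(x)}{x^2}
\end{equation}
in a collar of the boundary, where $h(x)$ is a family of metrics on
$\pl\bar{X}$, smooth up to $x=0$ (see \cite{Gr}).

Let $\Delta_g\geq 0$ be the Laplacian on $L^2(X):=L^2(X,dvol_g)$. By
self-adjointness,
\[R(\la):=(\Delta_g-\la(n-\la))^{-1}\]
is holomorphic for $\Re(\la)>\ndemi$, $\Im(\la)\not=0$. It continues
meromorphically across the critical line $\{\Re(\la)=\ndemi\}$ by a theorem of
Mazzeo and Melrose \cite{MM}, which we shall not use, and the poles are the
\textsl{resonances}. Burq \cite{BU} showed in Euclidean scattering that resonances
approach the continuous spectrum at most exponentially fast, whatever the
trapped set. The counterpart in our setting is \cite[Theorem 1.1]{Gu}, which we
prove together with a bound on the continuation:

\begin{theo}\label{main}
For every asymptotically hyperbolic manifold $(X,g)$ and every boundary defining
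function $x$, there are $C_1,C_2>0$ with the following property. The family
$x^\demi R(\la)x^\demi$, defined for $|\Im(\la)|>C_2$ and $\Re(\la)>\ndemi$, is
the restriction of a holomorphic family of bounded operators on $L^2(X)$ in
\begin{equation}\label{region}
\{\la\in\cc;\ |\Im(\la)|>C_2,\ \Re(\la)>\ndemi-e^{-C_1|\la|}\}.
\end{equation}
Its norm there is at most $e^{C|\la|}$ for some $C>0$.
\end{theo}

The proof in \cite{Gu} starts from the exponential bound of Cardoso and Vodev
\cite{CV} on the critical line. It then continues the resolvent of a warped
product by means of Bessel functions, builds a left and a right parametrix from
it, and estimates their compositions in the resolvent equation.

We compare the resolvent directly with its own value at one point $\la_0$ of the
physical half-plane. Set $\rho:=x^\quart$. Conjugating the equation by $x^z$ gives
\begin{equation}\label{formula}
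x^\demi R(\la_0+z)x^\demi=
x^{\quart+z}\,\rho R(\la_0)\rho\,(1+zK_1+z^2K_2)^{-1}\,x^{\quart-z},
\end{equation}
where $K_1,K_2$ do not depend on $z$. The operator $K_2$ is a compactly supported
function times $\rho R(\la_0)\rho$. The boundedness of $K_1$ is a quantitative
Sommerfeld radiation condition, and it follows from an energy inequality near
infinity. Hence the right-hand side is holomorphic in a disc whose radius is
controlled by $\|\rho R(\la_0)\rho\|$. The same energy inequality and an interior
Carleman estimate bound this norm by $e^{C|\la_0|}$, however close $\la_0$ is to
the critical line. So the disc can be made to cross that line.

Most of the tools have precedents. Energies on the level sets of $x$, combined
with interior Carleman estimates in the manner of Burq, are used in \cite{CV} and
by Rodnianski and Tao \cite{RT}. Our use of them is close to that of Datchev
\cite{D}. Radiation bounds on manifolds with ends are due to Kumura \cite{K} and
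Ito and Skibsted \cite{IS}. Ours has an exponential weight, and is a stationary
form of the red-shift estimate of Dafermos and Rodnianski \cite{DR}, which Warnick
\cite{W} applied to resonances. Conjugation by a power of $x$ depending on $\la$
is the first step of Vasy's method \cite{Va}. In that framework Gannot \cite{Ga}
obtained an exponential resonance-free region for metrics which are even in $x$.
Vodev \cite{V2} gives another way to pass from resolvent bounds to resonance-free
regions, based on the free Euclidean resolvent. What we add is the observation
that the radiation bound alone produces the continuation, through
(\ref{formula}), without evenness or Fredholm theory, and a choice of weights
which makes the bound of \cite{CV} quick to prove here.

A better bound in the physical half-plane gives larger discs. For non-trapping
metrics, Vodev \cite{V1} proved that for some $C>0$
\begin{equation}\label{nontrap}
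\|\rho(\Delta_g-\mu\pm i\eps)^{-1}\rho\|\leq C\mu^{-\demi},
\qquad \mu\geq C,\quad 0<\eps\leq 1,
\end{equation}
even with the larger weights $(1+|\log x|)^{-s}$, $s>\demi$, in place of $\rho$.

\begin{theo}\label{strip}
If an asymptotically hyperbolic manifold satisfies (\ref{nontrap}), then for some
$C_1,C_2>0$ the family $x^\demi R(\la)x^\demi$ continues holomorphically to
\[\{\la\in\cc;\ |\Im(\la)|>C_2,\ \Re(\la)>\ndemi-C_1\}.\]
\end{theo}

This recovers the strip of \cite[Theorem 1.2]{Gu} without the hypothesis of
constant curvature near infinity. Strips of arbitrary width are known for
non-trapping metrics, through a semiclassical parametrix (see S\'a Barreto and
Wang \cite{SW}).\\

Section 2 contains the energy inequality and the radiation bound, Section 3 the
exponential bound, and Section 4 the proof of the theorems. A reader who takes
\cite{CV} for granted, as \cite{Gu} does, needs only Sections 2 and 4.

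\section{Energy inequality and radiation bound}

Two boundary defining functions have a smooth positive ratio on $\bar{X}$, so we
are free to choose $x$. After multiplying it by a constant and modifying it away
from the boundary, we may assume that $\{x\leq 1\}$ is a collar on which
(\ref{normal}) holds and $x\pl_x(h^{-1})\geq -h^{-1}$. We put
\[r:=-\log x,\qquad \rho:=e^{-r/4},\qquad P:=\Delta_g-\frac{n^2}{4},
\qquad k:=\la-\ndemi,\]
so that $R(\la)=(P+k^2)^{-1}$. The sets $X_a:=\{r\leq a\}$ are compact, and we call
$\{r\geq 0\}$ the end. We fix a smooth real cut-off $\chi=\chi(r)$, equal to $1$
on $X_2$ and supported in $X_3$.

The norm and scalar product of $L^2(X)$ are $\|\cdot\|$ and $\cjg\cdot,\cdot\cjd$,
and $\|u\|^2_{H^1}:=\|u\|^2+\|\nabla u\|^2$. As $g$ is complete, the domain of $P$
is $\{u\in H^1;\ Pu\in L^2\}$. Constants $c,C>0$ depend only on $(X,g)$ and $x$,
and may change from line to line. For a smooth real function $\varphi$ and
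$z\in\cc$, the Leibniz rule gives
\begin{equation}\label{conj}
e^{z\varphi}Pe^{-z\varphi}=P+zT_\varphi-z^2|\nabla\varphi|_g^2,\qquad
T_\varphi u:=2\nabla\varphi\cdot\nabla u-(\Delta_g\varphi)u.
\end{equation}

We regard a function on the end as a function of $r$ with values in
$L^2(\pl\bar{X},dvol_{h(0)})$. The norm and scalar product of this space are
written $|\cdot|$ and $(\cdot,\cdot)$, and a prime means $\pl_r=-x\pl_x$. Let
$A=A(r)$ be the symmetric differential operator on $\pl\bar{X}$ defined by
\[(Av,v)=\int_{\pl\bar{X}}x^2|d_yv|^2_{h(x)}\,dvol_{h(0)}.\]
Our choice of collar says that $x\pl_x(x^2h^{-1})\geq x^2h^{-1}$, and so
\begin{equation}\label{convex}
-A'\geq A\geq 0.
\end{equation}
Write $dvol_g=m^2\,dr\,dvol_{h(0)}$ with $m>0$, and set $\til{u}:=mu$. On the end
we have $\Delta_gr=-2m'/m$ and
\begin{equation}\label{end}
\til{Pu}=-\til{u}''+A\til{u}+q\til{u},\qquad \til{T_ru}=2\til{u}',\qquad
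q:=\frac{m''-Am}{m}-\frac{n^2}{4}.
\end{equation}
The function $x^{n/2}m$ is smooth and positive up to $x=0$. Therefore
$q=O(e^{-r})$ uniformly on $\pl\bar{X}$, and $|\nabla\log m|_g$ is bounded. The
second fact gives, with $X_\infty:=X$,
\begin{equation}\label{h1}
\int_0^a\big(|\til{u}|^2+|\til{u}'|^2+(A\til{u},\til{u})\big)\,dr
\leq C\|u\|^2_{H^1(X_a)},\qquad 0<a\leq\infty.
\end{equation}

All our estimates near infinity come from the next lemma.

\begin{lem}\label{energy}
Let $b,V,w$ be smooth functions of $r\geq 0$, with $b$ complex, $V$ real, $w>0$
and $w'\leq w$. For $v$ smooth on the end, put
\[G:=-v''+2bv'+Av-Vv,\qquad E:=|v'|^2+V|v|^2-(Av,v).\]
Suppose that $wE$ is integrable on $[0,\infty)$, and that $Y,Z\geq 0$ are
continuous functions of $r$ with
\begin{equation}\label{yz}
(w'+4w\Re(b))|v'|^2+(wV)'|v|^2-2w|G||v'|\geq Y-Z.
\end{equation}
Then
\[\int_1^\infty Y\,dr\leq\int_0^\infty Z\,dr+\int_0^1w\,(Av,v)\,dr.\]
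\end{lem}
\textsl{Proof}: since $v''+Vv-Av=2bv'-G$, differentiation gives
\[(wE)'=(w'+4w\Re(b))|v'|^2+(wV)'|v|^2-2w\Re(G,v')-((wA)'v,v).\]
By (\ref{convex}) we have $-(wA)'\geq(w-w')A\geq 0$, hence $(wE)'\geq Y-Z$. Choose
$r_j\to\infty$ with $(wE)(r_j)\to 0$, integrate from $t\in[0,1]$ to $r_j$, and let
$j\to\infty$. This yields $\int_1^\infty Y\leq\int_0^\infty Z-(wE)(t)$. In both
applications below $V\geq 0$, which we add to the hypotheses; then
$-E\leq(Av,v)$, and it remains to average over $t\in[0,1]$.
\qed\\

The first application is the radiation bound. On the end, $T_r+2k$ acts as the
Sommerfeld operator $2(\pl_r+k)$, and it allows us to replace the decaying weight
$\rho$ by the growing weight $\rho^{-1}$.

\begin{lem}\label{radiation}
For $\Re(\la)>\ndemi$ and $|\Im(\la)|\geq 1$, the operator
$\rho^{-1}(T_r+2k)R(\la)\rho$ is bounded on $L^2(X)$, and
\[\|\rho^{-1}(T_r+2k)R(\la)\rho\|\leq C\big(1+|k|\,\|\rho R(\la)\rho\|\big).\]
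\end{lem}
\textsl{Proof}: let $f\in C_0^\infty(X)$ and $u:=R(\la)f$, which is smooth and in
$H^1$. As $R(\la)$ is continuous from $L^2$ to $H^1$, density and Fatou's lemma
reduce the claim to
\begin{equation}\label{goal}
\|\rho^{-1}(T_r+2k)u\|\leq CJ,\qquad J:=\|\rho^{-1}f\|+|k|\,\|\rho u\|.
\end{equation}
Pairing the equation $(P+k^2)u=f$ with $\chi^2u$ gives
\[\|\chi\nabla u\|^2\leq 2\|\chi\nabla u\|\,\|u\nabla\chi\|
+C|k|^2\|\chi u\|^2+\|\chi f\|\,\|\chi u\|.\]
Thus $\|u\|_{H^1(X_1)}\leq CJ$, which settles the contribution of $X_1$ to
(\ref{goal}).

On the end, put $D:=\til{u}'+k\til{u}$ and $F:=\til{f}-q\til{u}$. For $\eta>0$,
apply Lemma \ref{energy} with
\[v=e^{kr}\til{u},\qquad b=k,\qquad V=0,\qquad w=e^{-2\Re(k)r}p,\qquad
p:=(\eta+e^{-r/2})^{-1}.\]
Then $v'=e^{kr}D$, and $G=e^{kr}F$ by (\ref{end}). We have
$p'=\demi e^{-r/2}p^2\leq p$, so $w'\leq w$. Since $p$ is bounded,
$wE=p(|D|^2-(A\til{u},\til{u}))$ is integrable by (\ref{h1}). As $\Re(k)>0$, the
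left-hand side of (\ref{yz}) is at least
\[\demi e^{-r/2}p^2|D|^2-2p|F||D|\geq\quart e^{-r/2}p^2|D|^2-4e^{r/2}|F|^2.\]
We take the two terms on the right as $Y$ and $Z$. When $\eta\downarrow 0$, $p$
increases to $e^{r/2}$, and monotone convergence gives
\[\quart\int_1^\infty e^{r/2}|D|^2\,dr\leq
4\int_0^\infty e^{r/2}|\til{f}-q\til{u}|^2\,dr+C\|u\|^2_{H^1(X_1)}\leq CJ^2,\]
where we used $q=O(e^{-r})$. Since $m(T_r+2k)u=2D$, this proves (\ref{goal}).
\qed

\section{Cardoso-Vodev estimate}

The following bound is a special case of the main result of \cite{CV}. We give a
complete proof.

\begin{prop}\label{cv}
There is $C>0$ such that $\|\rho R(\la)\rho\|\leq e^{C|\Im(\la)|}$ whenever
$|\Im(\la)|\geq C$ and $0<\Re(\la)-\ndemi\leq 1$.
\end{prop}

In the compact part we use the classical Carleman estimate (compare \cite{LR}).
The critical points of the weight are moved out of the way as in \cite{FI}.

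\begin{lem}\label{interior}
There is $C_0>0$ such that $\|u\|_{H^1}^2\leq e^{C_0\tau}\|(P-\tau^2)u\|^2$ for all
$\tau\geq C_0$ and all smooth $u$ supported in $X_3$.
\end{lem}
\textsl{Proof}: a non-negative Morse function on the double of $\bar{X}$ has
finitely many critical points in $X$. As $X$ is connected and of dimension at
least two, some diffeomorphism of $X$ sends them all outside $X_3$. We thus get a
smooth $\psi\geq 0$ with $|\nabla\psi|_g\geq c$ on $X_3$.

For $\alpha\geq 1$, put $\varphi:=\tau e^{\alpha\psi}$ and
$\theta:=\alpha\varphi\geq\tau$, so that
\[\nabla\varphi=\theta\nabla\psi,\qquad
\nabla^2\varphi=\theta(\alpha\,d\psi\otimes d\psi+\nabla^2\psi).\]
Take $\tau\geq n$ so large, depending on $\alpha$, that
$|\Delta_g^2\varphi|+|\Delta_g\theta|\leq\theta^3$ at each point of $X_3$. Until
$\alpha$ is fixed, the constants $c,C$ do not depend on it.

We may assume $u$ real. Let $v:=e^\varphi u$ and
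$S:=P-\tau^2-|\nabla\varphi|_g^2$. By (\ref{conj}),
$e^\varphi(P-\tau^2)u=Sv+T_\varphi v$. Integrating by parts, and using
$vT_\varphi v=\mathrm{div}(v^2\nabla\varphi)$ for the terms of order zero in $S$,
we find
\begin{align*}
2\cjg Sv,T_\varphi v\cjd
&=\int_X\Big(4\nabla^2\varphi(\nabla v,\nabla v)
+\big(4\nabla^2\varphi(\nabla\varphi,\nabla\varphi)-\Delta_g^2\varphi\big)v^2\Big)\\
&\geq-C\int_X\theta|\nabla v|_g^2+(c\alpha-C)\int_X\theta^3v^2.
\end{align*}
The gradient term satisfies
\[\int_X\theta|\nabla v|_g^2=\cjg\Delta_gv,\theta v\cjd
-\demi\int_X(\Delta_g\theta)v^2\leq\|Sv\|\,\|\theta v\|+C\int_X\theta^3v^2.\]
As $\theta\geq 1$, we deduce
$\|Sv\|^2+2\cjg Sv,T_\varphi v\cjd\geq(c\alpha-C)\int_X\theta^3v^2$. Fixing
$\alpha$ large gives $\|e^\varphi(P-\tau^2)u\|\geq\|e^\varphi u\|$. The lemma
follows, because $0\leq\varphi\leq C\tau$ on $X_3$ and
$\|\nabla u\|^2=\cjg(P-\tau^2)u,u\cjd+(\tau^2+\frac{n^2}{4})\|u\|^2$.
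\qed\\

\textsl{Proof of Proposition \ref{cv}}: write $k^2=-\tau^2+i\eps$ with $\tau>0$
and $\eps$ real. Then $|\Im(\la)|-1\leq\tau\leq|\Im(\la)|$, and we take $\tau$
large. Since $\|R(\la)\|\leq|\eps|^{-1}$, we may assume $0<|\eps|\leq 1$. Let
$f\in C_0^\infty(X)$ and $u:=R(\la)f$, so that $(P-\tau^2)u=f-i\eps u$. Put
\[I:=\int_2^\infty e^{-r/2}\big(|\til{u}|^2+|\til{u}'|^2\big)\,dr<\infty,\qquad
Q:=\|\rho^{-1}f\|^2+|\eps|\,\|u\|^2_{H^1}.\]
The imaginary and real parts of $\cjg f,u\cjd$ give
$|\eps|\,\|u\|^2\leq|\cjg f,u\cjd|$ and
$\|\nabla u\|^2\leq C\tau^2\|u\|^2+|\cjg f,u\cjd|$. Hence
\begin{equation}\label{q}
Q\leq\|\rho^{-1}f\|^2+C\tau^2\|\rho^{-1}f\|\,\|\rho u\|.
\end{equation}
Next, $[P,\chi]u$ is supported in $\{2\leq r\leq 3\}$, where it equals
$-m^{-1}(\chi''\til{u}+2\chi'\til{u}')$. So Lemma \ref{interior} applied to
$\chi u$ gives
\begin{equation}\label{inside}
\|u\|^2_{H^1(X_2)}\leq Ce^{C_0\tau}(I+Q).
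\end{equation}

We now bound $I$, with a gain larger than the loss $e^{C_0\tau}$. Let $L:=C_0+1$,
and apply Lemma \ref{energy} with
\[b=L\tau e^{-r/4},\qquad v=e^{\phi}\til{u},\qquad V=\tau^2+b^2+\frac{b}{4},
\qquad w=\frac{\tau^4}{V^2},\]
where $\phi(r):=\int_0^rb\in[0,4L\tau]$. Since $V=\tau^2+b^2-b'$, equation
(\ref{end}) gives
\[G=e^\phi\til{f}-(q+i\eps)v.\]
The function $-V'=\demi b^2+\frac{1}{16}b$ lies between $\demi b^2$ and $\demi V$,
and $\tau^2\leq V\leq C\tau^2$. Therefore
\[c\leq w\leq 1,\qquad 0\leq w'=-2w\frac{V'}{V}\leq w,\qquad
(wV)'=-wV'\geq\demi wb^2.\]
As $b,\phi,V,w$ are bounded in $r$, $wE$ is integrable by (\ref{h1}). For $\tau$
large we have $q^2\leq\quart b^3$ everywhere on the end, and so
\[2|G||v'|\leq 2b|v'|^2+\quart b^2|v|^2+Z,\qquad
Z:=b^{-1}e^{2\phi}|\til{f}|^2+2|\eps||v||v'|.\]
Thus (\ref{yz}) holds with $Y:=w(2b|v'|^2+\quart b^2|v|^2)$.

From $b^{-1}\leq\rho^{-2}$ and (\ref{h1}) we get $\int_0^\infty Z\leq e^{C\tau}Q$.
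From $e^\phi\til{u}'=v'-bv$ and $e^{-r/2}\leq\min(1,b,b^2)$ we get
\[e^{2\phi}e^{-r/2}\big(|\til{u}|^2+|\til{u}'|^2\big)
\leq 2b|v'|^2+3b^2|v|^2\leq CY.\]
As $\phi$ is increasing, the conclusion of Lemma \ref{energy} implies
\[e^{2\phi(2)}I\leq Ce^{2\phi(1)}\|u\|^2_{H^1(X_1)}+e^{C\tau}Q.\]
But $2\phi(2)-2\phi(1)\geq 2b(2)\geq L\tau$, so that
\begin{equation}\label{outside}
I\leq Ce^{-L\tau}\|u\|^2_{H^1(X_2)}+e^{C\tau}Q.
\end{equation}

Inserting (\ref{inside}) in (\ref{outside}) gives $I\leq Ce^{-\tau}I+e^{C\tau}Q$,
hence $I\leq e^{C\tau}Q$ for $\tau$ large. Using (\ref{inside}) again,
\[\|\rho u\|^2\leq C\|u\|^2_{H^1(X_2)}+I\leq e^{C\tau}Q.\]
By (\ref{q}) and Young's inequality we conclude that
$\|\rho u\|\leq e^{C\tau}\|\rho^{-1}f\|$.
\qed

\section{Conjugation and proof of the main result}

We first turn the radiation bound into a continuation to a disc.

\begin{prop}\label{disc}
There is $c_0\in(0,\frac{1}{8}]$ with the following property. Let
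$\la_0=\ndemi+k$ with $\Re(k)>0$ and $|\Im(k)|\geq 1$, and let
$N\geq\|\rho R(\la_0)\rho\|$. Then $x^\demi R(\la)x^\demi$ continues
holomorphically to the disc
\[|\la-\la_0|<\frac{c_0}{1+|k|N},\]
and its norm there is at most $CN$.
\end{prop}
\textsl{Proof}: by (\ref{conj}) with $\varphi=r$,
\begin{equation}\label{shift}
x^{-z}\big(P+(k+z)^2\big)x^z=P+k^2+z(T_r+2k)+z^2(1-|\nabla r|_g^2).
\end{equation}
Accordingly we set $K(z):=zK_1+z^2K_2$, with
\[K_1:=\rho^{-1}(T_r+2k)R(\la_0)\rho,\qquad
K_2:=\rho^{-1}(1-|\nabla r|_g^2)R(\la_0)\rho.\]
Lemma \ref{radiation} gives $\|K_1\|\leq C(1+|k|N)$, and $\|K_2\|\leq CN$ because
$|\nabla r|_g=1$ on the end. If $c_0$ is small, then $\|K(z)\|\leq\demi$ for
$|z|<c_0(1+|k|N)^{-1}$, and the Neumann series inverts $1+K(z)$ holomorphically.
The functions $x^{\quart\pm z}$ are holomorphic in $|z|<\quart$ with values in
$L^\infty(X)$. So the right-hand side of (\ref{formula}) is holomorphic in our
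disc, with norm at most $CN$.

It remains to identify it with the weighted resolvent. Let $F\in L^2(X)$ and
$u:=R(\la_0)\rho F$. By (\ref{shift}), in the sense of distributions,
\[\big(P+(k+z)^2\big)x^zu=x^{\quart+z}(1+K(z))F.\]
When $\Re(z)>0$, the right-hand side is in $L^2$ and $x^zu$ is in $H^1$. Then
$x^zu$ is in the domain of $P$, and
\[R(\la_0+z)x^{\quart+z}(1+K(z))F=x^zR(\la_0)\rho F.\]
Taking $F=(1+K(z))^{-1}x^{\quart-z}f$ with $f\in L^2(X)$ and multiplying by
$x^\demi$, we obtain (\ref{formula}) in the right half of the disc. By the
identity theorem, it holds in the whole part of the disc where
$\Re(\la_0+z)>\ndemi$.
\qed\\

\textsl{Proof of Theorem \ref{main}}: let $C$ be the constant of Proposition
\ref{cv} and let $C_2:=\max(C,1)$. For real $s$ with $|s|>C_2$, put
$N_s:=e^{C|s|}$ and
\[\delta_s:=\frac{c_0}{1+2|s|N_s},\qquad
\la_s:=\ndemi+\frac{\delta_s}{2|s|}+is.\]
Then $\|\rho R(\la_s)\rho\|\leq N_s$ and $|\la_s-\ndemi|\leq 2|s|$. By Proposition
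\ref{disc}, $x^\demi R(\la)x^\demi$ continues to the disc
$\{|\la-\la_s|<\delta_s\}$, which contains the segment
\[\{\la\in\cc;\ \Im(\la)=s,\ \ndemi-\frac{\delta_s}{2}<\Re(\la)\leq\ndemi\}.\]
If two of these discs meet, their intersection is convex and contains a point of
the segment joining their centres. That point lies in $\{\Re(\la)>\ndemi\}$, so
the two continuations agree on the intersection. For $C_1$ large we have
$e^{-C_1|s|}\leq\demi\delta_s$ for all $|s|>C_2$, and we obtain a holomorphic
family on all of (\ref{region}).

The bound $e^{C|\la|}$ comes from Proposition \ref{disc} if $\Re(\la)\leq\ndemi$,
from Proposition \ref{cv} if $0<\Re(\la)-\ndemi\leq 1$, and from
$\|R(\la)\|\leq|\Im(\la(n-\la))|^{-1}$ otherwise.
\qed\\

\textsl{Proof of Theorem \ref{strip}}: repeat this argument with
$N_s:=C|s|^{-1}$, where $C$ and $C_2$ are large. The number $\la_s(n-\la_s)$ has
real part $s^2+O(1)$ and imaginary part of modulus $\delta_s\leq 1$, so
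(\ref{nontrap}) gives $\|\rho R(\la_s)\rho\|\leq N_s$. The radius
$\delta_s=c_0(1+2C)^{-1}$ no longer depends on $s$, and we take
$C_1:=\demi\delta_s$.
\qed

\end{document}
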